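# Contagion, homophily and common shocks in a single network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linked agents tend to make the same choices. They may influence one another, resemble one another in unobserved ways, or experience the same shocks. We study whether the first explanation can be separated from the other two when binary choices are observed on one network for a fixed number of periods. Our model is a dynamic logit with lagged peer outcomes, agent effects and period effects. The period effects generically rule out a conditional likelihood, and feedback through peers invalidates the known single-agent moment conditions. We construct local moment conditions that eliminate the agent effects exactly. If both ends of some link have at most $d$ followers, then $15d+26$ periods point identify the contagion and state dependence parameters. This holds at every parameter value and for every distribution of the agent effects, with no auxiliary regressor or rank condition. On bounded-degree networks we obtain finite-sample confidence sets and, for bounded agent effects, a uniformly consistent estimator. It converges at the optimal rate $\sqrt N$ under a mild separation condition.

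**JEL codes:** C31, C33, C35

**Keywords:** Peer effects, Latent homophily, Dynamic logit, Fixed effects, Time effects, Feedback, Rational interpolation

---

Let $i$ and $j$ be linked agents in a social network. Let $Y_{it}=1$ if agent $i$ takes some action in period $t$, such as smoking or using a product, and let $Y_{it}=0$ otherwise. Consider the contrast

$$
\Pr(Y_{it}=1\mid Y_{it-1}=0,\,Y_{jt-1}=1)-\Pr(Y_{it}=1\mid Y_{it-1}=0,\,Y_{jt-1}=0). \tag{1}
$$

Empirical versions of (1) are often positive. Christakis and Fowler (2007) is a prominent example.

There are three explanations. The first is *contagion*: the choice of $j$ changes the payoff of $i$. The second is *latent homophily*: the two are linked because they are alike, so the choice of $j$ is informative about the tastes of $i$. The third is a *common shock*, such as a price change, which moves everyone at once (Manski, 1993; Cohen-Cole and Fletcher, 2008). Only under contagion does an intervention aimed at $j$ reach $i$.

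Shalizi and Thomas (2011) show that contagion is not nonparametrically identified under latent homophily, and Clark (2026) develops sensitivity bounds. The positive results known to us need a way to estimate the latent attributes. McFowland and Shalizi (2023) recover them from the links, for linear outcomes and particular network formation models. Paschalidis, Daskalakis and Shah (2026) estimate them from a long panel of binary outcomes, in a model with contemporaneous interactions. Their error bound vanishes only if the number of periods grows. We ask what can be learned when the number of periods is fixed and network formation is left unmodeled, so that the attributes cannot be consistently estimated.

The problem has a single-agent counterpart, that of separating state dependence from heterogeneity. Two methods are available there.

The first conditions on a sufficient statistic (Cox, 1958; Chamberlain, 1985; Honoré and Kyriazidou, 2000). Honoré and Kyriazidou (2019) extend it to vector outcomes. Dano, Graham and Sbai Sassi (2026) extend it to link formation in a single network. The method exchanges the outcomes of two periods, and so it does not accommodate period effects.

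The second uses moment conditions free of the fixed effect (Bonhomme, 2012; Kitazawa, 2022; Honoré and Weidner, 2025). It allows period effects, but regressors other than the agent's own lags must be strictly exogenous. Peer outcomes are not, because peers respond to the agent. Dano (2023) derives moment conditions for logit vector autoregressions. These treat the whole interacting system as one observation and are averaged over independent copies of it, whereas a connected network supplies one copy. Furthermore, valid moment conditions need not identify the parameters (Dobronyi, Gu and Kim, 2021). The single-agent estimator with period effects of Kitazawa (2026), for example, relies on a rank condition.

We proceed as follows. Section 1 states the model. Section 2 constructs moment conditions that involve only the surroundings of one link (Theorem 1). It then shows that they always identify the contagion and state dependence parameters (Theorem 2). Section 3 gives finite-sample confidence sets (Theorem 3) and an estimator that is uniformly consistent (Theorem 4) and attains the parametric rate (Theorem 5). To our knowledge these are the first results of this kind for binary choices on one connected network, with a fixed number of periods and with both agent and period effects. Longer proofs are in the appendices.

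We write $[n]=\{1,\dots,n\}$, and $\mathbf 1(\cdot)$ for an indicator. Empty products equal one.

## 1 A dynamic model of contagion

There are $N$ agents, observed in periods $t=0,1,\dots,T$. The network is an observed, time-invariant, nonnegative matrix $W$ with zero diagonal. We say that $k$ *follows* $\ell$ if $W_{k\ell}>0$, and call $(k,\ell)$ a *link*. Choices obey

$$
Y_{it}=\mathbf 1\Big(\alpha_0Y_{it-1}+\beta_0\sum_jW_{ij}Y_{jt-1}+A_i+\delta^0_t\ \ge\ U_{it}\Big),\qquad t=1,\dots,T. \tag{2}
$$

The $U_{it}$ are independent standard logistic variables, independent of $(W,A,Y_0)$. The joint distribution of $(W,A,Y_0)$ is unrestricted.

A generic parameter is $\theta=(\alpha,\beta,\delta_1,\dots,\delta_T)$, with true value $\theta_0$. The targets are the state dependence parameter $\alpha$ and the contagion parameter $\beta$. The period effects are nuisance parameters.

### Some observations

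First, (2) contains all three explanations of (1). Because $W$ may depend on $A$ in any way, homophily on time-invariant attributes is unrestricted.

Second, the agent effects may be dependent across the whole network. We assume neither stationarity nor weak interactions.

Third, the model has feedback. If $i$ and $j$ follow each other, then $Y_{it}$ affects $Y_{jt+1}$, which is a regressor for $Y_{it+2}$. Under unrestricted feedback, the coefficient on a binary regressor in a panel logit fails to be point identified for any $T$ (Bonhomme, Dano and Graham, 2023). Here the feedback has a known form, but it depends on the unknown effects of other agents.

### Likelihood

Put $a_k=e^{A_k}$ and $J=\alpha I+\beta W$, with true value $J^0$. Given $(W,A,Y_0)$, a history $y$ has probability

$$
\prod_{t=1}^T\prod_{k=1}^N\frac{\big(a_ke^{\delta_t+(Jy_{t-1})_k}\big)^{y_{kt}}}{1+a_ke^{\delta_t+(Jy_{t-1})_k}}. \tag{3}
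$$

For almost every $\theta$, conditioning cannot remove $A$ from (3) without removing all the variation in the data.

**Proposition 1** (No Conditional Likelihood). *Suppose $J$ is invertible, and $\delta_s-\delta_t\ne(Jx)_k$ for all $s\neq t$, all $k$ and all $x\in\{-1,0,1\}^N$. If two histories with the same initial condition have a likelihood ratio that does not depend on $A$, then they coincide.*

*Proof.* Call the histories $y$ and $y'$. The ratio is a rational function of each $a_k$. If it is constant, then $\sum_ty_{kt}=\sum_ty'_{kt}$, and the multisets $\{\delta_t+(Jy_{t-1})_k\}_t$ and $\{\delta_t+(Jy'_{t-1})_k\}_t$ agree. By hypothesis, terms with different dates cannot be equal. Hence $Jy_t=Jy'_t$, and so $y_t=y'_t$, for $t<T$. Equality of the sums gives $y_T=y'_T$. ∎

## 2 Local moment analysis

### Quiet cells

Let $\mathcal F_\ell$ consist of agent $\ell$ and her followers.

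**Definition 1** (Cell). The *cell* of a link $(i,j)$ consists of the members of $\mathcal F_i\cup\mathcal F_j$ and every agent whom one of them follows. We call $i$ and $j$ its *focal agents*.

**Definition 2** (Quiet Cell). A cell is *quiet* if all its members choose zero in period 1, and its non-focal members also choose zero in periods $2,\dots,T-1$.

Using $W$ alone, select links $(i_p,j_p)$, $p=1,\dots,M$, whose cells are disjoint and whose focal agents each have at most $d$ followers. The cells may be connected to each other and to the rest of the network. For identification, $M=1$ suffices.

Let $\mathcal G$ be the information in $(W,A,Y_0,Y_1)$ together with the choices, through period $T-1$, of all agents who are not focal. Whether a cell is quiet is determined by $\mathcal G$. Let $O_p$ collect the choices of $i_p$ and $j_p$ in periods $2,\dots,T-1$, and the choices of the members of $\mathcal F_{i_p}$ in period $T$.

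The next lemma is a form of the coding argument of Besag (1974). Dano, Graham and Sbai Sassi (2026) likewise use separated, stable neighborhoods to extract conditionally independent observations from one dynamic network.

**Lemma 1** (Conditional Independence). *Given $\mathcal G$, the vectors $O_1,\dots,O_M$ are independent. The conditional mass function of $O_p$ is proportional to the product of those factors of (3) that have either $k\in\mathcal F_{i_p}\cup\mathcal F_{j_p}$ and $2\le t\le T-1$, or $k\in\mathcal F_{i_p}$ and $t=T$.*

*Proof.* Sum (3) over the period $T$ choices that belong to no $O_p$. This deletes the corresponding factors. A remaining factor $(k,t)$ involves a coordinate of $O_p$ only if $t\geq2$ and $k\in\mathcal F_{i_p}\cup\mathcal F_{j_p}$. These sets are disjoint across $p$, so the conditional mass function factors as stated. ∎

### Moment conditions

Set

$$
n=5d+8,\qquad T=3n+2=15d+26,
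$$

discarding any later periods. Divide periods $2,\dots,T-1$ into $n$ rounds. Round $m$ consists of a *cue* period $3m-1$, a *response* period $3m$ and a *rest* period $3m+1$.

Fix a cell and drop the index $p$. Choose a cue agent $\ell\in\{i,j\}$. The choice $\ell=i$ will identify $\alpha$, and the choice $\ell=j$ will identify $\beta$. For $S\subseteq[n]$ and $m\in[n]$, let $E^\ell_{Sm}$ be the event that:

1. the cell is quiet;
2. agent $\ell$ chooses one in the cue period of every round in $S$;
3. agent $i$ chooses one in the response period of round $m$;
4. all other choices of $i$ and $j$ in periods $2,\dots,T-1$ are zero.

Write $u_s=e^{\delta^0_{3s}}$ and $v_m(\theta)=e^{\delta_{3m+1}}$, and define

$$
H_\ell(u)=a_\ell\prod_{k\in\mathcal F_\ell}\frac{1+a_ku}{1+e^{J^0_{k\ell}}a_ku}. \tag{4}
$$

For any function $H$, write $H^S=\prod_{s\in S}H(u_s)$. Also put $\omega_S=\exp\big(\sum_{s\in S}\delta^0_{3s-1}\big)$.

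**Lemma 2** (Pattern Probabilities). *Let $\kappa$ be the conditional probability, given $\mathcal G$, that the cell is quiet and $O_p=0$. Then for every $x\in\{0,1\}^{\mathcal F_i}$,*

$$
\Pr\big(E^\ell_{Sm},\ Y_{kT}=x_k\ \forall k\in\mathcal F_i\,\big|\,\mathcal G\big)
=\kappa\,\omega_SH_\ell^S\,e^{\delta^0_{3m}+J^0_{i\ell}\mathbf 1(m\in S)}H_i(v_m(\theta_0))\prod_{k\in\mathcal F_i}\big(a_ke^{\delta^0_T}\big)^{x_k}.
$$

*Proof.* Both sides vanish if the cell is not quiet. Otherwise use Lemma 1 to compare the given pattern with $O_p=0$.

In each period $t\le T-2$, at most one member of the cell chooses one. Suppose agent $h$ does. Her numerator in (3) changes from $1$ to $a_he^{\delta^0_t+(J^0y_{t-1})_h}$. The term $(J^0y_{t-1})_h$ is zero, except for a response that follows a cue, when it equals $J^0_{i\ell}$. For each $k\in\mathcal F_h$, the period $t+1$ denominator changes from $1+a_ke^{\delta^0_{t+1}}$ to $1+e^{J^0_{kh}}a_ke^{\delta^0_{t+1}}$. The choice therefore multiplies the probability by $e^{\delta^0_t+(J^0y_{t-1})_h}H_h(e^{\delta^0_{t+1}})$.

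Period $T-1$ is a rest period. Hence $x_k=1$ multiplies the probability by $a_ke^{\delta^0_T}$. ∎

The feedback from the response of agent $i$ appears in the denominator of $H_i$, which has one factor for each member of $\mathcal F_i$. Reweighting a later choice can cancel a logit denominator (Kitazawa, 2022; Dano, 2023). We use the *final* choices of the members of $\mathcal F_i$ to cancel all these factors, whichever round the response falls in. Final choices are suitable because they generate no further feedback. Define

$$
\phi^\ell_{Sm}(\theta)=\mathbf 1(E^\ell_{Sm})\exp\Big(-\delta_{3m}-J_{i\ell}\mathbf 1(m\in S)+\sum_{k\in\mathcal F_i}Y_{kT}\big(\delta_{3m+1}-\delta_T+J_{ki}\big)\Big). \tag{5}
$$

**Theorem 1** (Local Moment Conditions). *For every $\theta$,*

$$
\mathbb E[\phi^\ell_{Sm}(\theta)\mid\mathcal G]=\kappa\,\omega_SH_\ell^S\,L_m(\theta)\,e^{(J^0_{i\ell}-J_{i\ell})\mathbf 1(m\in S)}, \tag{6}
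$$

*where*

$$
L_m(\theta)=e^{\delta^0_{3m}-\delta_{3m}}H_i(v_m(\theta_0))\prod_{k\in\mathcal F_i}\big(1+a_ke^{\delta^0_T-\delta_T+\delta_{3m+1}+J_{ki}}\big)>0.
$$

*In particular, $L_m(\theta_0)=a_i\prod_{k\in\mathcal F_i}(1+a_kv_m(\theta_0))$. Consequently, if $c\in\mathbb R^n$ satisfies*

$$
\sum_{m=1}^nc_m\,v_m(\theta)^r=0,\qquad r=0,1,\dots,d+1, \tag{7}
$$

*at $\theta=\theta_0$, then $\mathbb E\big[\sum_mc_m\phi^\ell_{Sm}(\theta_0)\mid\mathcal G\big]=0$ for all $S$ and $\ell$.*

*Proof.* Multiply the formula in Lemma 2 by the exponential in (5) and sum over $x$. This gives (6). At $\theta_0$ the product in $L_m$ cancels the denominator of $H_i$. The right side of (6) then depends on $m$ only through a polynomial of degree at most $d+1$ in $v_m(\theta_0)$, which (7) annihilates. ∎

Condition (7) consists of $d+2$ linear equations. It has a nonzero solution supported on any given set of $d+3$ rounds.

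### Identification

A false parameter will typically violate the moment conditions for a given $A$. The difficulty is that violations may have opposite signs at different values of $A$, and so average to zero. An error in $\beta$ might also be offset by errors in the period effects. We rule out both possibilities.

Write the last factor of (6) as

$$
e^{(J^0_{i\ell}-J_{i\ell})\mathbf 1(m\in S)}=1+\tau g\,\mathbf 1(m\in S). \tag{8}
$$

For $\ell=i$, take $\tau=\alpha_0-\alpha$ and $g=(e^\tau-1)/\tau$. For $\ell=j$, take $\tau=\beta_0-\beta$ and $g=(e^{\tau W_{ij}}-1)/\tau$. Define $g$ by continuity at $\tau=0$. In all cases $g>0$.

Equations (6) and (8) separate two roles of a cue. Every cue carries information about $A$, through $H_\ell$. Only a cue in round $m$ also acts directly on the response in round $m$. We will use cues in other rounds to reproduce the first role exactly, leaving the second. In this respect they resemble the proxy variables of Miao, Geng and Tchetgen Tchetgen (2018).

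If $u_s=u_m$ for another round $s$, it is enough to compare a cue in round $m$ with a cue in round $s$. In general no such round exists. We use instead the fact that $H_\ell$ is a rational function of bounded degree.

Let $\mathcal H_r$ be the set of functions of the form

$$
H(u)=x_0\prod_{k=1}^r\frac{1+x_ku}{1+b_ku},\qquad x_0,x_k,b_k>0.
$$

To such a representation attach the number

$$
\rho=x_0^{\,r}\prod_{k,l=1}^r(x_k-b_l).
$$

It is nonzero exactly when no factor cancels. Note that $\mathcal H_r\subset\mathcal H_{r+1}$ and $H_\ell\in\mathcal H_{d+1}$.

**Lemma 3** (Instruments). *Fix any $u_1,\dots,u_n>0$. There is a set $\mathcal T\subset[n]$ of $d+3$ rounds with the following property. For each $m\in\mathcal T$ and $0\le r\le d+1$ there are numbers $(f_S)_{S\subseteq[n]}$, depending only on $(m,r,u_1,\dots,u_n)$, such that:*

*(i) $f_S=0$ whenever $S$ meets $\mathcal T\setminus\{m\}$.*

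*(ii) $\sum_Sf_SH^S=0$ for every $H\in\mathcal H_r$.*

*(iii) $\Gamma(H):=\sum_{S\ni m}f_SH^S\ge0$ for every $H\in\mathcal H_r$, with strict inequality if $\rho\ne0$.*

*(iv) Suppose all $u_s,x_k,b_k$ lie in $[1/C_0,C_0]$, and unequal $u_s$ differ by at least $1/C_0$. Then $|f_S|\le C_1$ and $\Gamma(H)\ge\rho^2/C_1$, where $C_1$ depends only on $(d,C_0)$.*

The proof is in Appendix A. By (i) and (ii), for any $c$ supported on $\mathcal T$, any $H\in\mathcal H_r$ and any numbers $L_1,\dots,L_n$,

$$
\sum_Sf_S\,H^S\sum_{m'}c_{m'}L_{m'}\big[1+\tau g\,\mathbf 1(m'\in S)\big]=\tau\,c_m\,g\,L_m\,\Gamma(H). \tag{9}
$$

In our application, errors in the period effects enter the right side of (9) only through the weight $c_m$ and the positive factor $L_m$. The product $gL_m\Gamma(H)$ is nonnegative for every $A$, so averaging over $A$ cannot produce cancellation.

**Theorem 2** (Point Identification). *Fix $W$ and $Y_0$. Suppose both ends of some link have at most $d$ followers, and $T\ge15d+26$. Let $\Pi_0$ and $\Pi$ be any two distributions of $A$ on $\mathbb R^N$, and let $\theta_0,\theta\in\mathbb R^{T+2}$. If $(\theta_0,\Pi_0)$ and $(\theta,\Pi)$ generate the same distribution of choices in the cell of that link, then $(\alpha,\beta)=(\alpha_0,\beta_0)$.*

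*Proof.* See Appendix B.

Three features of the theorem deserve comment. First, it has no exceptional set. It covers $\beta_0=0$, repeated period effects, and degenerate or unbounded heterogeneity. Second, the number of periods depends on the follower counts of two agents, and not on $N$. Third, it uses only the choices in one cell. This is what allows cells to be pooled within a single network.

## 3 Inference on $\alpha$ and $\beta$

In this section probabilities and expectations are conditional on $(W,A,Y_0)$. Fix a constant $K\ge1$ and let $\Theta=[-K,K]^{T+2}$.

**Assumption 1** (Network). The $M$ selected cells are disjoint and each has at most $K$ members. Every $i_p$ has exactly $d_1\le d$ followers, and every $j_p$ has exactly $d_2\le d$. Each member $k$ of a selected cell has $\sum_lW_{kl}\le K$. If $k$ follows a focal agent $\ell$, then $W_{k\ell}\ge1/K$.

Common follower counts can be arranged by keeping the most frequent pair $(d_1,d_2)$. The rest of the network is unrestricted and may contain hubs.

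Let $\hat\Phi^\ell_{Sm}(\theta)$ be the average of (5) over the $M$ cells, where $\ell\in\{i,j\}$ now indicates which focal agent gives the cues. By Theorem 1, at $\theta_0$ these averages should lie close to a polynomial in $v_m$. This suggests the criterion

$$
\hat Q(\theta)=\max_{\ell,\,S}\ \min_{\deg P\le d+1}\ \max_{m\in[n]}\big|\hat\Phi^\ell_{Sm}(\theta)-P(v_m(\theta))\big|, \tag{10}
$$

where the minimum is over real polynomials. The inner problem is a linear program. The coefficients $f_S$ of Lemma 3 appear only in the proofs and need not be estimated.

### Finite-sample inference on $\alpha$ and $\beta$

Let $\bar\phi(\theta)$ be the largest value that (5) can take, over all cells, indices and outcomes. For $\epsilon\in(0,1)$ define

$$
\mathrm{CS}=\Big\{\theta\in\Theta:\ \hat Q(\theta)\le\bar\phi(\theta)\sqrt{\ln(n2^{n+2}/\epsilon)/(2M)}\Big\}.
$$

**Theorem 3** (Coverage). *Under Assumption 1, $\Pr(\theta_0\in\mathrm{CS})\ge1-\epsilon$ for every $\theta_0\in\Theta$, every $A$ and $Y_0$, and every $M$.*

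*Proof.* There are $n2^{n+1}$ averages $\hat\Phi^\ell_{Sm}(\theta_0)$. By Lemma 1, each is an average of $M$ conditionally independent variables in $[0,\bar\phi(\theta_0)]$. By Hoeffding's inequality and a union bound, with probability at least $1-\epsilon$ all of them are within the stated threshold of their conditional means. By Theorem 1, for each $(\ell,S)$ those means lie on a polynomial of degree at most $d+1$. ∎

Projecting $\mathrm{CS}$ gives a confidence set for $(\alpha,\beta)$.

### Asymptotic inference on $\alpha$ and $\beta$

Let $\hat\theta$ be any point of $\Theta$ with $\hat Q(\hat\theta)\le\inf_\Theta\hat Q+M^{-1/2}$.

**Assumption 2** (Boundedness). $\theta_0\in\Theta$, and $|A_k|\le K$ for each member $k$ of a selected cell.

**Theorem 4** (Uniform Consistency). *There are $\gamma>0$ and $C<\infty$, depending only on $(d,K)$, such that under Assumptions 1 and 2,*

$$
\mathbb E\big[|\hat\alpha-\alpha_0|+|\hat\beta-\beta_0|\big]\le CM^{-\gamma}.
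$$

For the parametric rate we need the factors of (4) to stay away from cancellation in some cells.

**Assumption 3** (Separation). There is $\eta>0$ such that:

(i) any two true period effects are either equal or at least $\eta$ apart;

(ii) in at least $\eta M$ cells, $|A_k-A_l-J^0_{l\ell}|\ge\eta$ for both focal agents $\ell$ and all $k,l\in\mathcal F_\ell$ with $J^0_{l\ell}\ne0$.

**Theorem 5** (Parametric Rate). *There is $C<\infty$, depending only on $(d,K,\eta)$, such that under Assumptions 1 to 3,*

$$
\mathbb E\big[|\hat\alpha-\alpha_0|+|\hat\beta-\beta_0|\big]\le CM^{-1/2}.
$$

Both proofs are in Appendix B. They show that the same bounds hold for the largest error over $\theta\in\mathrm{CS}$, with $C$ also depending on $\epsilon$. No mixing condition is used.

### Single network estimation: examples

**Example 1** (Bounded Degree). Let $W$ be the adjacency matrix, row-normalized or not, of an undirected graph with maximum degree at most $d$ and at least $\lambda N$ edges, where $\lambda>0$ is fixed. Any connected graph of bounded degree qualifies.

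A cell lies within distance two of its edge, so it has at most $2(d+1)^2$ members. It can meet the cells of at most $2d(d+1)^4$ edges, including its own. Select disjoint cells greedily and keep the most frequent pair of follower counts. Assumption 1 then holds for any $K\ge2(d+1)^2$, with

$$
M\ge\frac{\lambda N}{2d^3(d+1)^4}.
$$

Theorem 5 therefore gives the rate $N^{-1/2}$.

This rate cannot be improved, even when $A$ and the period effects are known. Changing $\beta$ by $h$ changes each of the $NT$ logit indices by at most $K|h|$. The Kullback–Leibler divergence between the two laws is thus at most $NTK^2h^2/8$. Values of $\beta$ that differ by a constant multiple of $N^{-1/2}$ cannot be consistently distinguished. The same argument applies to $\alpha$.

**Example 2** (Continuous Heterogeneity). Fix any $\theta_0$. For small enough $\eta$, Assumption 3(i) holds, and so does the case $k=l$ of Assumption 3(ii).

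Suppose that, given $W$, the differences $A_k-A_l$ between distinct members of a cell have uniformly bounded densities. The expected fraction of cells that violate the inequalities in (ii) is then $O(\eta)$. By Markov's inequality, Assumption 3 holds with probability $1-O(\eta)$, whatever the dependence among the agent effects. Under Assumptions 1 and 2, the estimation error is therefore $O_p(M^{-1/2})$ at *every* $\theta_0\in\Theta$.

Assumption 3 also holds for small $\eta$ under perfect homophily, where $A_k$ is constant within each cell.

## 4 Conclusion

In the dynamic logit model, contagion can be separated from arbitrary time-invariant homophily and arbitrary aggregate shocks. One network suffices, observed for a number of periods that is linear in the degrees of the agents used and does not grow with $N$. The logistic distribution and the additivity of the two sets of effects are essential to our argument.

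The results establish what is identified and at what rate. They do not deliver an efficient procedure. The panel is long by survey standards, and the events in (5) are rare, so the constants in our bounds are large.

Several questions remain. We do not know the smallest sufficient $T$, or whether it must grow with $d$. We have not shown that the parametric rate holds without Assumption 3, and we have not derived a limit distribution. Shocks specific to many small groups, and networks that change in response to choices, are outside our model.

## Appendix A: Preliminary results

Throughout, $C$ is a finite constant that may change from line to line. Unless stated otherwise it depends only on $(d,K)$. A polynomial is *multi-affine* if it has degree at most one in each variable.

We use the following result (Bochnak, Coste and Roy, 1998, Corollary 2.6.7).

**Theorem 6** (Łojasiewicz Inequality). *Let $F_1$ and $F_2$ be continuous semialgebraic functions on a compact semialgebraic set. If $F_2$ vanishes wherever $F_1$ does, then $|F_2|^\sigma\le C'|F_1|$ on that set, for some integer $\sigma\ge1$ and some $C'<\infty$.*

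### A.1 Rational interpolation

The determinant in the next proof is the classical one from Cauchy's rational interpolation problem. Singular matrices are also used to eliminate fixed effects by Davezies, D'Haultfœuille and Mugnier (2023) and by Chen and Wu (2026). We multiply it by a second determinant in order to fix its sign.

**Lemma 4** (Signed Interpolation). *Let $r\ge0$, let $w_0>0$, and let $w_1,\dots,w_{4r+1}$ be distinct positive numbers. There are multi-affine polynomials $F_0,F_1$ in $h=(h_1,\dots,h_{4r+1})$, with coefficients depending only on $r$ and the $w_s$, such that the following holds. For every $H\in\mathcal H_r$, at $h_s=H(w_s)$,*

$$
H(w_0)F_1(h)+F_0(h)=0,\qquad F_1(h)=\frac{\rho^2D(w_0)}{\prod_{s=1}^{4r+1}D(w_s)},
$$

*where $D(u)=\prod_{k=1}^r(1+b_ku)$. The coefficients are bounded when the $w_s$ are bounded and $w_1,\dots,w_{4r+1}$ are bounded away from one another.*

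*Proof.* For $r=0$ take $F_1=1$ and $F_0=-h_1$. Now let $r\ge1$ and write $H=P/D$, with $P(u)=x_0\prod_k(1+x_ku)$. Define

$$
\Delta(h_0,\dots,h_{2r+1})=\det\big[1,w_s,\dots,w_s^r,\ h_s,h_sw_s,\dots,h_sw_s^r\big]_{s=0}^{2r+1},
$$

$$
\Delta_2(h_{2r+2},\dots,h_{4r+1})=\det\big[1,w_s,\dots,w_s^{r-1},\ h_s,h_sw_s,\dots,h_sw_s^{r-1}\big]_{s=2r+2}^{4r+1}.
$$

These are multi-affine in disjoint sets of variables. Write $\Delta=h_0\Delta_1+\Delta_0$. Let $V_1$ and $V_2$ be the Vandermonde determinants of $(w_1,\dots,w_{2r+1})$ and $(w_{2r+2},\dots,w_{4r+1})$.

Let $\Sigma$ be the determinant of the coefficients of

$$
D,\ uD,\ \dots,\ u^{r-1}D,\ P,\ uP,\ \dots,\ u^{r-1}P
$$

in the basis $1,u,\dots,u^{2r-1}$. This is Sylvester's resultant, up to sign. The product formula for the resultant gives $\Sigma^2=\rho^2$.

Set $h_s=H(w_s)$ for $s\ge1$. Multiply row $s$ of the matrix defining $\Delta_2$ by $D(w_s)$. Its columns become the values of the polynomials just listed. Hence

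$$
\Delta_2=\frac{V_2\,\Sigma}{\prod_{s=2r+2}^{4r+1}D(w_s)}.
$$

Next consider $\Delta$, leaving $h_0$ free. Since $D(0)=1$, adding multiples of the other columns turns the column $(h_s)$ into $(h_sD(w_s)-P(w_s))$. This column vanishes except in row $0$. Expanding along it gives

$$
\Delta=\varsigma\,D(w_0)\,\big(h_0-H(w_0)\big)\det\big[1,\dots,w_s^r,\ h_sw_s,\dots,h_sw_s^r\big]_{s=1}^{2r+1},
$$

where the sign $\varsigma$ depends only on $r$.

Multiply row $s$ of the last matrix by $D(w_s)$. Its columns become the values of $D,uD,\dots,u^rD,uP,\dots,u^rP$. Only the first of these polynomials has a nonzero constant term, and that term is $1$. Their coefficient determinant is therefore $\Sigma$. It follows that $H(w_0)\Delta_1+\Delta_0=0$ and

$$
\Delta_1=\frac{\varsigma\,V_1\,\Sigma\,D(w_0)}{\prod_{s=1}^{2r+1}D(w_s)}.
$$

Take $F_1=\Delta_1\Delta_2/(\varsigma V_1V_2)$ and $F_0=\Delta_0\Delta_2/(\varsigma V_1V_2)$. ∎

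**Proof of Lemma 3.** Choose $R\subset[n]$ as large as possible, subject to $|R|\le4d+5$ and to the $u_s$, $s\in R$, being distinct. Since $n=(4d+5)+(d+3)$, we can choose $\mathcal T\subseteq[n]\setminus R$ with $d+3$ elements. Fix $m\in\mathcal T$ and $r\le d+1$.

We construct a multi-affine polynomial $F=\sum_Sf_S\prod_{s\in S}h_s$ in the variables $h_s$, $s\in R\cup\{m\}$. Its coefficients then satisfy (i).

*Case 1: $|R|<4d+5$.* By maximality, $u_m=u_s$ for some $s\in R$. Take $F=h_m-h_s$. Then (ii) holds, and $\Gamma(H)=H(u_m)>0$.

*Case 2: $|R|=4d+5$.* Choose $R'\subseteq R$ with $4r+1$ elements. Apply Lemma 4 with $w_0=u_m$ and the points $u_s$, $s\in R'$. Take $F=h_mF_1+F_0$. Then (ii) holds, and

$$
\Gamma(H)=\frac{H(u_m)\,\rho^2D(u_m)}{\prod_{s\in R'}D(u_s)}.
$$

In both cases (iii) follows from the formula for $\Gamma$. Part (iv) follows from the same formulas, the boundedness of $\rho$, and the last sentence of Lemma 4. ∎

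### A.2 Averaging over heterogeneity

A *type* is a triple $z=(H,L,g)$ with $H\in\mathcal H_{d+1}$, $L\in(0,\infty)^n$ and $g>0$. Given $u_1,\dots,u_n$, a number $\tau$ and a measure $\mu$ on types, define

$$
G_S(c)=\int H^S\sum_mc_mL_m\big[1+\tau g\,\mathbf 1(m\in S)\big]\,d\mu(z). \tag{11}
$$

**Lemma 5** (No Cancellation). *Suppose $\mu\ne0$ and the integrands in (11) are integrable. Let $c\ne0$ be supported on the set $\mathcal T$ of Lemma 3. If $G_S(c)=0$ for all $S$, then $\tau=0$.*

*Proof.* Let $\deg H$ be the number of factors left in the denominator of $H$ after all cancellations. Let $r$ be the largest integer with $\mu(\deg H=r)>0$. Then $H\in\mathcal H_r$ for $\mu$-almost every type, and $\rho\ne0$ when $\deg H=r$.

Choose $m$ with $c_m\ne0$, and take the coefficients of Lemma 3 for this $(m,r)$. Integrating (9) gives

$$
0=\sum_Sf_SG_S(c)=\tau\,c_m\int gL_m\Gamma(H)\,d\mu.
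$$

The integral is strictly positive by Lemma 3(iii). ∎

### A.3 Probability bounds

**Lemma 6** (Supply of Quiet Cells). *Under Assumptions 1 and 2 there is $q>0$, depending only on $(d,K)$, such that:*

*(i) $\kappa\ge q$ in every quiet cell;*

*(ii) among any fixed $M'$ of the selected cells, at least $qM'/2$ are quiet with probability at least $1-e^{-qM'/8}$.*

*Proof.* The logit index of a member of a selected cell is at most $3K+K^2$ in absolute value. Her factors in (3) therefore lie in $[q_0,1]$, where $q_0=(1+e^{3K+K^2})^{-1}$.

By Lemma 1, the mass function of $O_p$ is proportional to a product of at most $KT$ such factors, and $O_p$ takes at most $2^{2T+K}$ values. This gives (i) with $q=q_0^{KT}2^{-2T-K}$.

A cell is quiet if $U_{kt}>3K+K^2$ for all its members $k$ and all $t<T$. These events are independent across cells, and each has probability at least $q$. Chernoff's bound gives (ii). ∎

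Let $\Phi^\ell_{Sm}(\theta)=\mathbb E[\hat\Phi^\ell_{Sm}(\theta)\mid\mathcal G]$, and define

$$
\xi=\sup_{\theta\in\Theta}\ \max_{\ell,S,m}\big|\hat\Phi^\ell_{Sm}(\theta)-\Phi^\ell_{Sm}(\theta)\big|.
$$

**Lemma 7** (Uniform Deviation). *Under Assumption 1, $\mathbb E[\xi]\le CM^{-1/2}$.*

*Proof.* Fix $(\ell,S,m)$. In cell $p$, (5) has the form $I_p\exp(\theta'X_p)$. Here $I_p\in\{0,1\}$, the entries of $X_p\in\mathbb R^{T+2}$ are bounded by $C$, and both are functions of $O_p$ given $\mathcal G$.

Expand $\exp(\theta'X_p)=\sum_\nu\theta^\nu X_p^\nu/\nu!$ over multi-indices $\nu$. By Lemma 1, $M^{-1}\sum_pI_pX_p^\nu$ has conditional standard deviation at most $C^{|\nu|}M^{-1/2}$. The expected supremum over $\Theta$ is therefore at most

$$
M^{-1/2}\sum_\nu\frac{(KC)^{|\nu|}}{\nu!}=e^{KC(T+2)}M^{-1/2}.
$$

Now sum over the $n2^{n+1}$ values of $(\ell,S,m)$. ∎

## Appendix B: Main results

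### B.1 Proof of Theorem 2 (Point Identification)

Use the given link as the only selected link. Let $\mathcal T$ be the set of Lemma 3 for the true values $u_s=e^{\delta^0_{3s}}$. Choose $c\ne0$, supported on $\mathcal T$, that satisfies (7) at $\theta$.

Fix $\ell\in\{i,j\}$. By Theorem 1 applied to the structure $(\theta,\Pi)$, the statistic $\sum_mc_m\phi^\ell_{Sm}(\theta)$ has mean zero under that structure, for every $S$. The statistic depends only on choices in the cell. It therefore also has mean zero under $(\theta_0,\Pi_0)$.

By (6) and (8), the latter mean equals $\omega_SG_S(c)$. Here $\mu$ is the image of the measure $\mathbb E[\kappa\mid A]\,\Pi_0(dA)$ under the map $A\mapsto(H_\ell,L(\theta),g)$. This measure is nonzero, because every history has positive probability given $A$. The integrands in (11) are integrable, because the statistics (5) are bounded.

Lemma 5 gives $\tau=0$. Taking $\ell=i$ yields $\alpha=\alpha_0$, and taking $\ell=j$ yields $\beta=\beta_0$. ∎

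### B.2 Proof of Theorem 4 (Uniform Consistency)

**Step 1: sampling error.** Define $Q$ as in (10), with $\Phi$ in place of $\hat\Phi$. Distance to a subspace is 1-Lipschitz, so $\sup_\Theta|\hat Q-Q|\le\xi$. Theorem 1 gives $Q(\theta_0)=0$. Hence

$$
Q(\theta)\le2\xi+CM^{-1/2} \tag{12}
$$

at $\theta=\hat\theta$. Since $\bar\phi$ is bounded on $\Theta$, (12) also holds at every $\theta\in\mathrm{CS}$, with $C$ depending on $\epsilon$.

**Step 2: the criterion bounds the moments.** Fix $\theta\in\Theta$ and $\ell\in\{i,j\}$, and let $\tau$ be as in (8). Let $\mu$ put mass $\kappa_p/M$ on the type $(H_\ell,L(\theta),g)$ of cell $p$.

Represent each $H_\ell$ in $\mathcal H_{d+1}$, adding factors with $x_k=b_k=1$ if necessary. By Assumptions 1 and 2, the coordinates $x_k,b_k,L_m,g$ of every type lie in a fixed interval $[1/C,C]$.

For every $\mathcal T\subset[n]$ with $d+3$ elements, choose $c^{\mathcal T}$ supported on $\mathcal T$ that satisfies (7) and $\max_m|c^{\mathcal T}_m|=1$. This vector annihilates the polynomials in (10), so

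$$
\Big|\sum_mc^{\mathcal T}_m\Phi^\ell_{Sm}(\theta)\Big|\le(d+3)\,Q(\theta).
$$

By (6) and (8), the sum on the left equals $\omega_SG_S(c^{\mathcal T})$. Since $\omega_S\ge e^{-nK}$,

$$
\max_{\mathcal T,S}|G_S(c^{\mathcal T})|\le C\,Q(\theta). \tag{13}
$$

**Step 3: the moments bound the error.** Let $I=2^n\binom n{d+3}+1$. Consider all configurations consisting of:

- numbers $u_1,\dots,u_n\in[e^{-K},e^K]$ and $\tau\in[-2K,2K]$;
- for each $\mathcal T$ of size $d+3$, a vector $c^{\mathcal T}$ supported on $\mathcal T$ with $\max_m|c^{\mathcal T}_m|=1$;
- a probability measure on $I$ types whose coordinates lie in $[1/C,C]$.

These configurations form a compact semialgebraic set that depends only on $(d,K)$. On it, $\max_{\mathcal T,S}|G_S(c^{\mathcal T})|$ is continuous and semialgebraic. By Lemma 5 it vanishes only where $\tau=0$. Theorem 6 gives an integer $\sigma\ge1$ with

$$
|\tau|^\sigma\le C\max_{\mathcal T,S}|G_S(c^{\mathcal T})|. \tag{14}
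$$

The right side involves $I-1$ integrals. By Carathéodory's theorem, their values under any finitely supported probability measure are also attained by one with at most $I$ atoms. So (14) holds for any finite number of types.

**Step 4: conclusion.** By Lemma 6, with probability at least $1-e^{-qM/8}$ the measure $\mu$ of Step 2 has total mass at least $q^2/2$. This event does not depend on $\theta$. On it, apply (14) to the normalized measure and use (13). This gives

$$
|\alpha-\alpha_0|+|\beta-\beta_0|\le C\,Q(\theta)^{1/\sigma}\qquad\text{for all }\theta\in\Theta.
$$

Off this event the error is at most $4K$. Combining (12), Lemma 7 and Jensen's inequality proves the theorem with $\gamma=1/(2\sigma)$. ∎

### B.3 Proof of Theorem 5 (Parametric Rate)

Constants may now depend on $\eta$. Steps 1 and 2 above are unchanged.

Fix $\theta$ and $\ell$. In (4), delete the factors with $J^0_{k\ell}=0$, each of which equals one. The number of factors that remain is

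$$
r=\mathbf 1(\alpha_0\ne0)+d_\ell\,\mathbf 1(\beta_0\ne0),
$$

where $d_\ell=d_1$ if $\ell=i$ and $d_\ell=d_2$ if $\ell=j$. Thus $H_\ell\in\mathcal H_r$ with the same $r$ in every cell, and

$$
\rho=a_\ell^{\,r}\prod_{k,l}\big(e^{A_k}-e^{A_l+J^0_{l\ell}}\big),
$$

where $k$ and $l$ range over the remaining factors. In each cell covered by Assumption 3(ii), $|\rho|\ge1/C$.

Let $\mathcal T$ be the set of Lemma 3, and choose $m$ with $|c^{\mathcal T}_m|=1$. Take the coefficients $f_S$ for this $(m,r)$. Lemma 3(iv) applies, by Assumptions 1, 2 and 3(i). Integrating (9) and using (13),

$$
|\tau|\int gL_m\Gamma(H)\,d\mu=\Big|\sum_Sf_SG_S(c^{\mathcal T})\Big|\le C\,Q(\theta).
$$

Every cell contributes a nonnegative amount to the integral. By Lemmas 3(iv) and 6(i), every quiet cell covered by Assumption 3(ii) contributes at least $1/(CM)$. By Lemma 6(ii), there are at least $q\eta M/2$ such cells with probability at least $1-e^{-q\eta M/8}$. On that event,

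$$
|\alpha-\alpha_0|+|\beta-\beta_0|\le C\,Q(\theta)\qquad\text{for all }\theta\in\Theta.
$$

Off that event the error is at most $4K$. The theorem follows from (12) and Lemma 7. ∎
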